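\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\title[Short non-solutions from ping-pong]{Short non-solutions to mixed equations in acylindrically hyperbolic groups from greedy ping-pong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}

\begin{document}

\begin{abstract}
Let $G$ be a finitely generated acylindrically hyperbolic group with trivial finite radical. Bradford and Sisto used estimates on random walks to show that every mixed equation of length $n$ over $G$ has a non-solution of length $O(\log n)$. We give a short deterministic proof. By acylindricity, there are finitely many neighbourhoods of boundary points such that each non-trivial element of $G$ moves one of them off itself. The pigeonhole principle then produces a ping-pong table for any $n$ constants in $O(\log n)$ steps. We also recover their theorems on simultaneous non-solutions and on non-solutions given by random walks.
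\end{abstract}

\maketitle

\section{Introduction}

A \emph{mixed equation} over a group $G$ is a non-trivial element $w(x)$ of $G\ast\langle x\rangle$, where $\langle x\rangle$ is infinite cyclic, and a \emph{non-solution} to it is an element $g\in G$ with $w(g)\neq e$. If every mixed equation has a non-solution, then $G$ is called \emph{mixed-identity free} (MIF). Hull and Osin \cite[Corollary 1.7]{HO} established this property for acylindrically hyperbolic groups with trivial finite radical, that is, with no non-trivial finite normal subgroup.

One can ask how short a non-solution can be, either for one equation or for many at once. For these groups Bradford and Sisto \cite{BS} answered both questions optimally. The purpose of this note is to give an elementary proof of their theorems.

\subsection{MIF growth}
Let $S$ be a finite generating set of a MIF group $G$. We write $|\cdot|_S$ for word length and $B_S(n)$ for the ball of radius $n$, and we measure lengths in $G\ast\langle x\rangle$ using $S\cup\{x\}$. The \emph{MIF growth} $\mathcal M_G^S(n)$ is the least $R$ such that each mixed equation of length at most $n$ has a non-solution in $B_S(R)$. It is always at least logarithmic \cite[Theorem 1.9]{Brad}, and $G$ is \emph{sharply MIF} if $\mathcal M^S_G(n)=O(\log n)$. This notion comes from \cite{BST}, where the first examples were found; for linear groups see also \cite{AG}.

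\begin{thm}[{\cite[Theorem 1.1]{BS}}]\label{thm:main}
If $G$ is finitely generated and acylindrically hyperbolic, and its finite radical is trivial, then $G$ is sharply MIF.
\end{thm}

We prove a form of this in which only the number of constants matters. The \emph{constants} of $w$ are the non-trivial elements of $G$ in its free product normal form. For $F\subseteq G$, let $W(F)$ be the set of mixed equations whose constants all lie in $F$. Logarithms are natural throughout.

\begin{thm}\label{thm:finite}
For $G$ as in Theorem \ref{thm:main}, with finite generating set $S$, there is $C_0>0$ with the following property. For every finite $F\subseteq G$ with $|F|\geq 2$ there is $g\in G$ such that $|g|_S\leq C_0\log|F|$ and $w(g)\neq e$ for all $w\in W(F)$.
\end{thm}

An equation of length at most $n$ has at most $n$ constants, so Theorem \ref{thm:main} follows at once.

The argument of \cite{BS}, in which Theorem \ref{thm:finite} is implicit, takes $g$ from a random walk. It rests on four earlier results: linear progress, exponential decay of shadows, a bound on the overlaps of a random geodesic with all of its translates, and a criterion for a concatenation of geodesics to be a quasi-geodesic. We need none of these, nor any structure theory of hyperbolically embedded or maximal elementary subgroups. Our inputs are the definition of acylindricity, the existence of two independent loxodromic elements, and the basic properties of the Gromov boundary.

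Ping-pong at the boundary is a familiar source of qualitative results in this area, see \cite{AD,Oz,Ya,Ry}. The configuration that we reach in Lemma \ref{lem:greedy} is essentially the one called transversal contractivity in \cite{LLV}. What we add is a way to reach it quickly. We find a \emph{finite} family of sets that detects every non-trivial element of $G$, and we apply the greedy covering algorithm to nested translates of these sets. Each step deals, permanently, with a fixed proportion of the remaining constants. This is where the logarithm comes from.

\subsection{Simultaneous non-solutions and random walks}
Let $W_n=W(B_S(n))$, a set which contains all mixed equations of length at most $n$. Since $|B_S(n)|\leq(2|S|+1)^n$, Theorem \ref{thm:finite} also gives the following.

\begin{coroll}[{\cite[Corollary 1.4]{BS}}]\label{cor:linear}
For $G$ as in Theorem \ref{thm:main}, the equations in $W_n$ have a common non-solution $g_n$ with $|g_n|_S=O(n)$.
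\end{coroll}

A polynomial bound for the equations of length at most $n$ had been obtained earlier in \cite{AGKP}, by means of hyperbolically embedded subgroups.

The statements about random walks in \cite{BS} are formal consequences of Theorem \ref{thm:finite} too. As there, a probability measure on $G$ is \emph{admissible} if its support is finite and generates $G$ as a semigroup.

\begin{thm}\label{thm:random}
Let $G$ be as in Theorem \ref{thm:main}, and let $(x_m)$ be the random walk associated with an admissible measure. There is $C>0$ such that, for every finite $F\subseteq G$ with $|F|\geq2$ and every integer $m\geq C\log|F|$,
$$\mathbb P\big[w(x_m)\neq e\text{ for all }w\in W(F)\big]>0.$$
\end{thm}

Given $w$ of length at most $n$, where $n>1$, take for $F$ a set of $n$ elements containing its constants, and $m=\lceil C\log n\rceil$. This is \cite[Theorem 1.2]{BS}. Taking $F=B_S(n)$ and $m=\lceil C\log(2|S|+1)\rceil\, n$ gives \cite[Theorem 1.3]{BS}. The method of \cite{BS} shows more than those two theorems assert, namely that the probabilities tend to $1$. We do not recover that refinement.

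\section{Proofs}

Say that a group element $h$ \emph{displaces} a set $A$ if $hA\cap A=\emptyset$. In that case $h$ displaces every subset of $A$. The first lemma contains all of the counting, and it involves no geometry.

\begin{lem}\label{lem:greedy}
Let a group $G$ act on a set $X$. Suppose that $D\subsetneq X$ and $b,s_1,\dots,s_r\in G$ satisfy:
\begin{itemize}
\item[(a)] $b^j(X\setminus D)\subseteq D$ for all $j\neq0$;
\item[(b)] $s_iD\subseteq D$ for all $i$;
\item[(c)] every $h\in G\setminus\{e\}$ displaces at least one of $s_1D,\dots,s_rD$.
\end{itemize}
Let $F\subseteq G$ be finite and non-empty, and let $m>r\log|F|$ be an integer. Then there is $v\in\{s_1,\dots,s_r\}^m$ such that $w(vbv^{-1})\neq e$ for all $w\in W(F)$.
\end{lem}

\begin{proof}
Start with $v_0=e$. Given $v_k$, let $F_k$ be the set of those $c\in F\setminus\{e\}$ that do not displace $v_kD$. By (c), applied to $v_k^{-1}cv_k$, each $c\in F_k$ displaces one of the $r$ sets $v_ks_iD$. Choose $i$ such that $v_ks_iD$ is displaced by at least $|F_k|/r$ elements of $F_k$, and put $v_{k+1}=v_ks_i$. By (b) we have $v_{k+1}D\subseteq v_kD$, so $F_{k+1}\subseteq F_k$. Hence $|F_{k+1}|\leq(1-1/r)|F_k|$, and
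$$|F_m|\leq \exp(-m/r)\,|F|<1.$$

Put $v=v_m$, $g=vbv^{-1}$, $A=vD$ and $B=X\setminus A\neq\emptyset$. Since $F_m$ is empty and (a) holds,
$$cA\subseteq B\quad\text{for }c\in F\setminus\{e\},\qquad g^jB\subseteq A\quad\text{for }j\neq0.$$
Let $w\in W(F)$. Conjugating $w$ by a large power of $x$ does not affect whether $w(g)=e$, so we may assume that
$$w=x^{j_0}c_1x^{j_1}\cdots c_lx^{j_l},\qquad l\geq0,\quad j_i\neq0,\quad c_i\in F\setminus\{e\}.$$
Then $w(g)B\subseteq A$, and so $w(g)\neq e$.
\end{proof}

From now on $G$ is as in Theorem \ref{thm:main}. Fix a non-elementary acylindrical action of $G$ on a hyperbolic space $(X,d)$, and a point $o\in X$. Of acylindricity we use only this: given $\epsilon$, if two points are far enough apart, then only finitely many elements of $G$ move both of them by at most $\epsilon$. The Gromov product $(y|z)_p=\frac12\big(d(p,y)+d(p,z)-d(y,z)\big)$ satisfies, for some $\delta\geq0$ and all points of $X$,
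\begin{align}
(y|y')_p&\geq\min\{(y|z)_p,(y'|z)_p\}-\delta,\label{eq:hyp}\\
d(p,q)&=(y|q)_p+(y|p)_q.\label{eq:sum}
\end{align}

By \cite[Theorem 1.1]{Os}, $G$ contains loxodromic elements $a$ and $a'$ with no common fixed point in $\partial X$. Let $a^\pm=\lim_{n\to\infty}a^{\pm n}o$ be the two fixed points of $a$. No non-trivial power of $a'$ fixes $a^+$ or $a^-$, so the orbits $Ga^+$ and $Ga^-$ are infinite.

By a \emph{neighbourhood} of $\xi\in\partial X$ we mean the intersection with $X$ of a neighbourhood of $\xi$ in $X\cup\partial X$. Such a set is never empty. We use two standard facts, neither of which requires $X$ to be proper (see \cite{DSU} for background).
\begin{itemize}
\item[(N1)] Distinct points of $\partial X$ have disjoint neighbourhoods $U,U'$ such that $(y|z)_o$ is bounded over $y\in U$, $z\in U'$.
\item[(N2)] If $U^\pm$ are neighbourhoods of $a^\pm$, then for all large $n$ we have $a^n(X\setminus U^-)\subseteq U^+$, or equivalently $a^{-n}(X\setminus U^+)\subseteq U^-$.
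\end{itemize}
Both hold because $X\cup\partial X$ is metrizable and because, if $z_n\to\xi\in\partial X$ and $(y_n|z_n)_o\to\infty$, then $y_n\to\xi$. This gives (N1) directly. For (N2), it shows that $(y|a^{-n}o)_o$ is bounded over $y\notin U^-$ and large $n$. By \eqref{eq:sum}, the product $(a^ny|a^no)_o=d(o,a^no)-(y|a^{-n}o)_o$ then tends to infinity uniformly in $y\notin U^-$.

The second lemma is the only place where we use acylindricity and the finite radical. Its first step is the usual observation that three boundary points determine a coarse centre, as in the theory of convergence groups; compare \cite{Sun}.

\begin{lem}\label{lem:detect}
There are points $\xi_1,\dots,\xi_r\in Ga^+$, with neighbourhoods $V_1,\dots,V_r$, such that every $h\in G\setminus\{e\}$ displaces at least one $V_i$.
\end{lem}

\begin{proof}
Take distinct $\xi_1,\xi_2,\xi_3\in Ga^+$. By (N1) they have neighbourhoods $V_1,V_2,V_3$ such that, for some $\rho$, we have $(y|z)_o\leq\rho$ whenever $y\in V_i$, $z\in V_j$ and $i\neq j$.

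Suppose that $h$ displaces none of $V_1,V_2,V_3$, and choose $y_i\in V_i$ with $hy_i\in V_i$. The pairwise Gromov products of $y_1,y_2,y_3$ are at most $\rho$, both at $o$ and at $q=h^{-1}o$. By \eqref{eq:hyp}, at most one index $i$ has $(y_i|q)_o>\rho+\delta$, and at most one has $(y_i|o)_q>\rho+\delta$. Applying \eqref{eq:sum} to a remaining index, we get
$$d(o,ho)=d(o,q)\leq\epsilon:=2\rho+2\delta.$$

For $u\in G$ put $\xi_{i+3}=u\xi_i$ and $V_{i+3}=uV_i$, where $i=1,2,3$. Let $Z$ be the set of elements that displace none of $V_1,\dots,V_6$. If $h\in Z$, then the previous paragraph applies to $h$ and to $u^{-1}hu$, so $h$ moves both $o$ and $uo$ by at most $\epsilon$. We take $u$ to be a large power of $a$, so that $Z$ is finite by acylindricity.

An element fixing $\xi_i$ cannot displace $V_i$, since two neighbourhoods of $\xi_i$ always meet. So the kernel of the action of $G$ on $Ga^+$ lies in $Z$. Being finite and normal, it is trivial. Thus for each of the finitely many $h\in Z\setminus\{e\}$ there is $\xi\in Ga^+$ with $h\xi\neq\xi$. If $U,U'$ are disjoint neighbourhoods of $\xi,h\xi$, then $h$ displaces the neighbourhood $U\cap h^{-1}U'$ of $\xi$. Adding these points and neighbourhoods to the first six completes the list.
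\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}
Take $\xi_i=u_ia^+$ and $V_i$ from Lemma \ref{lem:detect}. As $Ga^-$ is infinite, there is $t\in G$ such that $ta^-$ is none of the points $a^+,a^-,\xi_1,\dots,\xi_r$. By (N1), $ta^-$ has a neighbourhood $U$ whose complement $D=X\setminus U$ is a neighbourhood of each of these points. In particular $t^{-1}U$ is a neighbourhood of $a^-$, and each $u_i^{-1}(V_i\cap D)$ is a neighbourhood of $a^+$. So by (N2) there is $N\geq1$ such that
$$a^nU\subseteq D\quad\text{for }|n|\geq N,\qquad a^Nt^{-1}D\subseteq u_i^{-1}(V_i\cap D)\quad\text{for all }i.$$
Put $b=a^N$ and $s_i=u_ia^Nt^{-1}$. The first inclusion gives condition (a) of Lemma \ref{lem:greedy}. The second says that $s_iD\subseteq V_i\cap D$, which gives (b) and (c).

None of these choices depends on $F$. With $m=\lfloor r\log|F|\rfloor+1$, Lemma \ref{lem:greedy} provides a common non-solution $g=vbv^{-1}$ to the equations in $W(F)$, and
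$$|g|_S\leq 2m\max_i|s_i|_S+|b|_S\leq C_0\log|F|$$
for a constant $C_0$ independent of $F$. This proves Theorem \ref{thm:finite}, and with it Theorem \ref{thm:main} and Corollary \ref{cor:linear}.\qed

\subsection{Proof of Theorem \ref{thm:random}}
Let $P$ be the support of the measure. The walk $x_m$ takes each value in $P^m$ with positive probability, so it is enough to find a common non-solution in $P^m$. The only difficulty is that the walk may be periodic. By admissibility, there are $k,L\geq1$ such that $e\in P^k$ and each element of $S\cup S^{-1}$ is a product of at most $L$ elements of $P$. Set $C=2k+4kLC_0$.

Let $m\geq C\log|F|$, let $j\in\{0,\dots,k-1\}$ be its residue modulo $k$, and pick $t\in P^j$, where $P^0=\{e\}$. Put
$$F'=\{e,t^{-1}\}\cdot(F\cup\{e\})\cdot\{e,t\},\qquad\text{so that}\quad 2\leq|F'|\leq4(|F|+1)\leq|F|^4.$$
If $w\in W(F)$, then $w(tx^k)\in W(F')$. Indeed, the substitution turns subwords $xcx^{-1}$ and $x^{-1}cx$, with $c\neq e$, into $tx^kcx^{-k}t^{-1}$ and $x^{-k}(t^{-1}ct)x^k$. So no letters $x^{\pm1}$ cancel, and each new constant lies in $F'$.

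Apply Theorem \ref{thm:finite} to $F'$ to obtain $g$. Then $w(tg^k)\neq e$ for all $w\in W(F)$, and $g\in P^l$ for some $l\leq4LC_0\log|F|$. Hence $tg^k\in P^{j+kl}$, where $j+kl\leq m$ and $j+kl\equiv m\pmod k$. Since $e\in P^k$, it follows that $tg^k\in P^m$.\qed

\section{Selflessness}

We finish by recording the application made in \cite[Section 3]{BS}. The group $G$ is \emph{$f$-selfless} if, for each $n\geq1$, some retraction $G\ast\langle x\rangle\to G$ maps the ball of radius $n$ injectively into $B_S(f(n))$. Here $f$ is required to satisfy $\liminf_n f(n)^{1/n}=1$. Selflessness was introduced in \cite{AGKP}, and Lodha \cite{Lo} has shown that it does not follow from being finitely generated and MIF.

\begin{coroll}[\cite{BS}]
A group $G$ as in Theorem \ref{thm:main} is $f$-selfless with $f(n)=O(n^2)$.
\end{coroll}

\begin{proof}
Send $x$ to the element $g_{2n}$ of Corollary \ref{cor:linear}. If $w\neq w'$ both have length at most $n$, then $w^{-1}w'\in W_{2n}$, so $w$ and $w'$ have distinct images. These images have length at most $n|g_{2n}|_S=O(n^2)$.
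\end{proof}

\end{document}
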